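# A short proof of the asymptotic normality of maximum likelihood estimators for Gaussian processes under inequality constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Gaussian process on a fixed domain, conditioned to be bounded, monotone or convex. Bachoc, Lagnoux and López-Lopera proved that the maximum likelihood estimator and its constrained version then have the same Gaussian limit as without constraints, both for a variance parameter and for the Matérn microergodic parameter. We prove these results by one short argument. It rests on the fact that each term added to the log-likelihood by the constraints is concave or convex in the inverse standard deviation, so that a rough bound on its size controls its slope. The argument covers every closed convex constraint set with non-empty interior and every array of distinct observation points. It needs no additional smoothness when the correlation length is estimated, and it also applies to the Wendland model.

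## 1 Introduction

Kriging predictions depend on a covariance function, whose parameters are commonly fitted by maximum likelihood (Stein, 1999). When the observation domain stays bounded, only some functions of these parameters, called microergodic, can be recovered. For the isotropic Matérn model in dimension at most three, Zhang (2004) identified the microergodic parameter. The asymptotic normality of its maximum likelihood estimator (MLE) is due, in increasing generality, to Ying (1991), Du et al. (2009), Wang and Loh (2011) and Kaufman and Shaby (2013). Recent developments of this unconstrained theory include Simas and Wallin (2026) and Castruccio (2026).

In many applications, the trajectory is known to be bounded, monotone or convex. López-Lopera et al. (2018) introduced a constrained maximum likelihood estimator (cMLE) which uses this knowledge, and studied its consistency. Bachoc, Lagnoux and López-Lopera (2019), hereafter BLL, proved that, given the constraints, the MLE and the cMLE have the usual Gaussian limit. We know of no other proof of their result.

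For the cMLE, BLL show that the probability of the constraints given the data tends to one, uniformly in the parameters. They treat each type of constraint in turn, using inequalities for Gaussian suprema and uniform control of the Kriging predictor and its derivatives. When the correlation length is estimated, this control requires extra smoothness, space-filling conditions and geometric arguments depending on the dimension. The estimates of Wang and Loh (2011) are also needed.

Our aim is to give a simpler proof, in which neither the Kriging predictor nor the conditional probability has to converge. The logarithm of this probability is concave in the inverse standard deviation, so it suffices to show that it is of smaller order than $\sqrt n$, for $n$ observations. We do so by placing one ball inside the constraint set (Lemma A.3). Besides textbook facts on Gaussian measures, the proof for the Matérn model uses only the equivalence theorem of Zhang (2004). The unconstrained central limit theorem is proved along the way.

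Several ingredients come from earlier work. The monotonicity in the correlation length, and the resulting comparison with the two extreme lengths, are due to Kaufman and Shaby (2013). Lemma A.2 is a mixing limit theorem in the sense of Rényi (1958), and its proof sets aside finitely many terms of a chi-square sum, as BLL do for their Theorem 3.2. BLL also use a concavity property, for the unconditional probability of the boundedness constraint. Shifted balls are a standard tool for Gaussian priors (van der Vaart and van Zanten, 2008), and Bay et al. (2016) relate constrained Gaussian processes to interpolants of small Hilbert norm.

Section 2 sets up the problem. Sections 3 and 4 state the results for the variance and for the Matérn model, Section 5 extends them to the Wendland model, and Section 6 concludes. The proofs are in the appendix.

## 2 Gaussian processes under inequality constraints

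### 2.1 Framework

Fix $\kappa\in\{0,1,2\}$. Let $\mathbb B$ be the separable Banach space $\mathcal C^\kappa([0,1]^d,\mathbb R)$, with norm $\|f\|=\max_{|\alpha|\le\kappa}\sup|\partial^\alpha f|$. Under $\mathbb P_\theta$, the process $Y$ is centered and Gaussian, with paths in $\mathbb B$ and covariance function $(x,x')\mapsto k_\theta(x-x')$. The true parameter is $\theta_0\in\Theta$, and we observe $y=(Y(x_1),\dots,Y(x_n))^\top$.

The constraint is $\{Y\in\mathcal E\}$, where $\mathcal E$ is **any closed convex subset of $\mathbb B$ with non-empty interior**. For $\kappa=0,1,2$ respectively, BLL consider

$$
\begin{aligned}
\mathcal E_0&=\{f:\ \ell\le f\le u\},\qquad -\infty\le\ell<u\le+\infty,\\
\mathcal E_1&=\{f:\ \partial_i f\ge0\text{ for } i=1,\dots,d\},\\
\mathcal E_2&=\{f:\ f\text{ is convex}\}.
\end{aligned}
$$

These sets are closed and convex. Their interiors contain, respectively, the constants in $(\ell,u)$, the sum of the coordinates, and the squared Euclidean norm.

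With $R_\theta=[k_\theta(x_i-x_j)]_{i,j}$, the log-likelihood is

$$
\mathcal L_n(\theta)=-\frac n2\ln(2\pi)-\frac12\ln\det R_\theta-\frac12y^\top R_\theta^{-1}y .
$$

The constrained log-likelihood is the log-density of $y$ given $\{Y\in\mathcal E\}$, that is,

$$
\mathcal L_{n,c}=\mathcal L_n+A+B_n,\qquad A(\theta)=-\ln\mathbb P_\theta(Y\in\mathcal E),\qquad B_n(\theta)=\ln\mathbb P_\theta(Y\in\mathcal E\mid y).
$$

Conditional laws given $y$ are those provided by the Kriging formulas. In the models below, $R_\theta$ is invertible and $\mathbb P_\theta(Y\in\mathcal E)>0$ (Lemma A.1). The MLE maximizes $\mathcal L_n$ and the cMLE maximizes $\mathcal L_{n,c}$. Any measurable choice of maximizers is allowed.

### 2.2 Notation

We put $\mathbb Q=\mathbb P_{\theta_0}(\,\cdot\mid Y\in\mathcal E)$. The symbols $o_{\mathbb Q}$ and $O_{\mathbb Q}$ denote stochastic orders under $\mathbb Q$, and $\xrightarrow{\mathcal L\mid Y\in\mathcal E}$ denotes convergence in distribution under $\mathbb Q$ as $n\to\infty$. The Euclidean norm is $|\cdot|$. The dual of $\mathbb B$ is $\mathbb B^*$, and $U$ is the closed unit ball of $\mathbb B$. The spectral measure $F$ of a covariance function $k$ is defined by $k(x)=\int e^{\mathrm i\omega^\top x}F(d\omega)$.

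### 2.3 Condition on the observation points

The points $x_1,\dots,x_n\in[0,1]^d$ may depend on $n$. We only assume that they are pairwise distinct, which is necessary for the likelihood to exist. They need not be dense or nested, nor contain a grid.

## 3 Variance parameter estimation

### 3.1 Model and assumptions

Here $d$ is arbitrary, $\theta=\sigma^2$ and $k_\theta=\sigma^2k_1$, with $k_1$ a known continuous correlation function. We take $\Theta=[\sigma_l^2,\sigma_u^2]$ with $0<\sigma_l^2<\sigma_0^2<\sigma_u^2<\infty$.

**Condition-Spec.** The paths of $Y$ are of class $\mathcal C^\kappa$, and the support of the spectral measure $F$ of $k_1$ has non-empty interior.

This is implied by Condition-Var of BLL, which makes two requirements on the covariance functions of the derivatives of order $\kappa$ of $Y$. First, they are Hölder continuous. This gives $\mathcal C^\kappa$ paths by Kolmogorov's criterion (Azaïs and Wschebor, 2009, Chapter 1). Second, their Fourier transforms dominate a power of $|\omega|$ at infinity. Since the spectral measure of $\partial_1^\kappa Y$ is proportional to $\omega_1^{2\kappa}F(d\omega)$, the support of $F$ then contains the complement of a ball.

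### 3.2 Asymptotic conditional distribution of the two estimators

Let $\bar\sigma_n^2$ maximize $\mathcal L_n$ over $(0,\infty)$, and let $\widehat\sigma_{n,c}^2$ maximize $\mathcal L_{n,c}$ over $\Theta$. The next result contains Theorems 3.2 and 3.3 of BLL.

**Theorem 3.1.** *Under Condition-Spec,*

$$
\sqrt n\,(\bar\sigma_n^2-\sigma_0^2)\xrightarrow{\mathcal L\mid Y\in\mathcal E}\mathcal N(0,2\sigma_0^4)
\qquad\text{and}\qquad
\widehat\sigma_{n,c}^2-\bar\sigma_n^2=O_{\mathbb Q}(1/n).
$$

*In particular, $\sqrt n\,(\widehat\sigma_{n,c}^2-\sigma_0^2)$ has the same conditional limit.*

## 4 Microergodic parameter estimation for the isotropic Matérn model

### 4.1 Model and assumptions

Let $d\le3$, $\theta=(\sigma^2,\rho)$ and

$$
k_\theta(x)=\frac{\sigma^2}{2^{\nu-1}\Gamma(\nu)}\Big(\frac{|x|}{\rho}\Big)^{\nu}K_\nu\Big(\frac{|x|}{\rho}\Big),
$$

where $K_\nu$ is the modified Bessel function of the second kind and $\nu$ is known. The spectral density is

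$$
\frac{\Gamma(\nu+d/2)}{\pi^{d/2}\Gamma(\nu)}\;\frac{\sigma^2}{\rho^{2\nu}}\;\big(\rho^{-2}+|\omega|^2\big)^{-\nu-d/2}.\tag{1}
$$

Following BLL, we take a compact rectangle $\Theta=[\sigma_l^2,\sigma_u^2]\times[\rho_l,\rho_u]$ in $(0,\infty)^2$ such that

$$
\sigma_l^2/\rho_l^{2\nu}<\sigma_0^2/\rho_0^{2\nu}<\sigma_u^2/\rho_u^{2\nu}.\tag{2}
$$

**Condition-$\nu$.** We have $\nu>\kappa$.

The paths of $Y$ are then of class $\mathcal C^\kappa$. We shall use the following part of Theorem 2 of Zhang (2004): *for $d\le3$ and fixed $\nu$, two parameters with the same value of $\sigma^2/\rho^{2\nu}$ give equivalent laws to $(Y(x))_{x\in[0,1]^d}$.*

### 4.2 Asymptotic conditional distribution of the two estimators

**Theorem 4.1.** *Assume (2) and Condition-$\nu$. Let $\widehat\rho_n$ be any statistic with values in $[\rho_l,\rho_u]$. Let $\widehat\sigma_n^2$ maximize $\mathcal L_{n,c}(\cdot,\widehat\rho_n)$ over $[\sigma_l^2,\sigma_u^2]$. Then*

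$$
\sqrt n\left(\frac{\widehat\sigma_n^2}{\widehat\rho_n^{\,2\nu}}-\frac{\sigma_0^2}{\rho_0^{2\nu}}\right)\xrightarrow{\mathcal L\mid Y\in\mathcal E}\mathcal N\left(0,\,2\Big(\frac{\sigma_0^2}{\rho_0^{2\nu}}\Big)^2\right).
$$

*The same holds with $\mathcal L_n$ in place of $\mathcal L_{n,c}$.*

A joint maximizer over $\Theta$ is also a maximizer in its first coordinate. Hence Theorem 4.1 covers the joint MLE and the joint cMLE (Theorems 4.2 and 4.4 of BLL). A constant $\widehat\rho_n$ gives their Theorem 4.3. For the joint cMLE, BLL assume $\nu>\kappa+2$, or $\nu>\kappa+1$ when $d=1$, together with space-filling conditions. These assumptions are not needed here.

## 5 Extension to the isotropic Wendland model

Let $d\le3$, $s>0$ and $k_\theta(x)=\sigma^2w_{s,\mu}(|x|/\rho)$, where $w_{s,\mu}$ vanishes on $[1,\infty)$ and

$$
w_{s,\mu}(r)=\frac1{\mathrm B(2s,\mu+1)}\int_r^1v(v^2-r^2)^{s-1}(1-v)^\mu\,dv,\qquad 0\le r<1.
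$$

Here $\mathrm B$ is the beta function, and $s$ and $\mu$ are known. The next result contains Theorems 6.3 to 6.5 of BLL.

**Theorem 5.1.** *If $\mu\ge(d+7)/2+s$, then Theorem 4.1 holds for the Wendland model, with $\nu$ replaced by $s+1/2$ in its assumptions and its conclusion.*

## 6 Concluding remarks

The covariance model enters the proof only through the three properties of Lemma A.1: non-degeneracy, monotonicity in $\rho$, and absolute continuity. The conclusions therefore hold for any other family with these properties. The constraints enter only through the fact that they define a closed convex set with non-empty interior.

We have not revisited the complementary results of BLL on prediction and on noisy observations. With noise, the conditional mean depends on $\sigma^2$, and our concavity argument does not apply as it stands.

## Appendix A. Additional notation and intermediate results

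**Gaussian measures.** For a centered Gaussian element $Z$ of $\mathbb B$ and $h\in\mathbb B$, the squared Cameron–Martin norm of $h$ is

$$
J_Z(h)=\sup_{\lambda\in\mathbb B^*}\big\{2\lambda(h)-\mathbb E[\lambda(Z)^2]\big\}\in[0,\infty].
$$

We call $Z$, or its law, non-degenerate if $\mathbb E[\lambda(Z)^2]>0$ for all $\lambda\ne0$. We use four classical facts (see Bogachev, 1998), in which $h\in\mathbb B$ and $\delta>0$.

* **(G1) Log-concavity** (Borell, 1974). If $C$ is closed and convex, then $t\mapsto\ln\mathbb P(Z\in h+tC)$ is concave on $(0,\infty)$. This is the inequality $\mathbb P(Z\in\alpha C_1+(1-\alpha)C_2)\ge\mathbb P(Z\in C_1)^\alpha\,\mathbb P(Z\in C_2)^{1-\alpha}$, $0<\alpha<1$, for the sets $C_i=h+t_iC$.
* **(G2) Cameron–Martin bound.** We have $\mathbb P(\|Z-h\|\le\delta)\ge e^{-J_Z(h)/2}\,\mathbb P(\|Z\|\le\delta)$.
* **(G3) Anderson's inequality.** If $Z'$ is centered Gaussian and $\mathbb E[\lambda(Z)^2]\le\mathbb E[\lambda(Z')^2]$ for all $\lambda$, then $\mathbb P(\|Z\|\le\delta)\ge\mathbb P(\|Z'\|\le\delta)$.
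* **(G4) Support.** If $Z$ is non-degenerate, then it falls in every ball of positive radius with positive probability.

**A common parametrization.** In the Matérn model, put $\phi=\sigma^2/\rho^{2\nu}$. In the variance model, put $\phi=\sigma^2$ and let $\rho$ be a dummy parameter, with $\rho_l=\rho_u=\widehat\rho_n=1$. Let $\phi_0$ be the true value of $\phi$. From now on we use the parameters $(t,\rho)$, where

$$
t=(\phi_0/\phi)^{1/2}.
$$

Let $P_\rho$ be the law of $Y$ for the parameter $(1,\rho)$, and abbreviate the indices $\rho_l,\rho_u$ to $l,u$. Thus $\mathbb P_{t,\rho}$ is the law of $Y/t$ under $P_\rho$. Under $P_\rho$, let $V_\rho(\lambda)$ be the variance of $\lambda(Y)$, let $J_\rho=J_Y$, and let $R_\rho$ be the covariance matrix of $y$.

**Lemma A.1.** *Under the assumptions of Theorem 3.1 or Theorem 4.1, the following hold.*

*(i) Each $P_\rho$ is non-degenerate. In particular, $R_\rho$ is invertible and $\mathbb P_{t,\rho}(Y\in\mathcal E)>0$.*

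*(ii) For each $\lambda\in\mathbb B^*$, the function $\rho\mapsto V_\rho(\lambda)$ is non-decreasing.*

*(iii) For each $\rho$, we have $\mathbb Q\ll P_\rho$.*

**Proof of Lemma A.1.** Any $\lambda\in\mathbb B^*$ has the form $f\mapsto\sum_{|\alpha|\le\kappa}\int\partial^\alpha f\,d\mu_\alpha$, with finite signed measures $\mu_\alpha$. The spectral measure $F_\rho$ of $P_\rho$ has a finite moment of order $2\kappa$, because the paths are $\mathcal C^\kappa$. With $e_\omega(x)=e^{\mathrm i\omega^\top x}$, Fubini's theorem gives

$$
V_\rho(\lambda)=\int|\lambda(e_\omega)|^2\,F_\rho(d\omega).\tag{3}
$$

If $V_\rho(\lambda)=0$, the analytic function $\omega\mapsto\lambda(e_\omega)$ vanishes on a non-empty open set, hence everywhere. Differentiating at $\omega=0$ shows that $\lambda$ vanishes on polynomials, which are dense in $\mathbb B$. So $\lambda=0$. The rest of (i) follows from the linear independence of evaluations at distinct points and from (G4).

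In the variance model, (ii) and (iii) are immediate. In the Matérn model, (ii) follows from (1) and (3). Assertion (iii) follows from $\mathbb Q\ll\mathbb P_{\theta_0}$ and Zhang's theorem, since evaluations generate the Borel $\sigma$-field of $\mathbb B$. $\square$

We now put

$$
S_n(\rho)=y^\top R_\rho^{-1}y=\sup_{v\in\mathbb R^n}\{2v^\top y-v^\top R_\rho v\},\qquad \Delta_n=S_n(\rho_l)-S_n(\rho_u).
$$

By Lemma A.1(ii), both $S_n(\rho)$ and $J_\rho(h)$ are non-increasing in $\rho$.

**Lemma A.2.** *Fix $\rho$. Under any probability measure $P'\ll P_\rho$, the sequence $(S_n(\rho)-n)/\sqrt n$ converges in distribution to $\mathcal N(0,2)$.*

**Proof of Lemma A.2.** Let $(z_j)$ be dense in $[0,1]^d$. The density $D=dP'/dP_\rho$ is the limit in $L^1(P_\rho)$ of its conditional expectations given $Y(z_1),\dots,Y(z_k)$, as $k\to\infty$. This approximates $P'$ in total variation. We may therefore assume that $D$ is a function of $Y(z_1),\dots,Y(z_k)$, with $k$ fixed.

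For $n>k$, the span of $y_1,\dots,y_n$ in $L^2(P_\rho)$ has an orthonormal basis $\xi_1,\dots,\xi_n$ whose first $n-k$ elements are orthogonal to $Y(z_1),\dots,Y(z_k)$. As for any orthonormal basis, $S_n(\rho)=\sum_{i=1}^n\xi_i^2$.

Under $P_\rho$, the vector $(\xi_1,\dots,\xi_{n-k})$ is independent of $D$. Hence it is still standard Gaussian under $P'$. The remainder $n^{-1/2}\sum_{i>n-k}(\xi_i^2-1)$ tends to zero in probability under $P_\rho$, hence under $P'$. The central limit theorem gives the result. $\square$

The last lemma compares the conditional probability at an arbitrary parameter with one at the fixed parameter $(1,\rho_l)$. It includes the case $n=0$, where there is no conditioning and $S_0=\Delta_0=0$.

**Lemma A.3.** *Let $C$ be a closed convex set and let $\delta>0$ satisfy $C+\delta U\subset\mathcal E$. For all $n\ge0$, $y\in\mathbb R^n$, $t>0$ and $\rho\in[\rho_l,\rho_u]$,*

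$$
\ln\mathbb P_{t,\rho}(Y\in\mathcal E\mid y)\ \ge\ t^2\Big(\ln P_l(Y\in C\mid y)-\frac{\Delta_n}2\Big)+\ln P_u(\|Y\|\le t\delta).
$$

*Moreover, the left-hand side is concave in $t$.*

**Proof of Lemma A.3.**

**1)** Let $\Pi_\rho f\in\mathbb B$ be the Kriging interpolant, under $P_\rho$, of the values $f(x_1),\dots,f(x_n)$. Let $m_\rho$ be the interpolant of the fixed vector $y$. Under $P_\rho$, the residual $Y-\Pi_\rho Y$ is centered Gaussian, vanishes at the points $x_i$, and is independent of the observations. Let $Z_\rho$ have the law of this residual. Then

$$
\mathbb P_{t,\rho}(Y\in\mathcal E\mid y)=\mathbb P\big(m_\rho+Z_\rho/t\in\mathcal E\big)=\mathbb P\big(Z_\rho\in t(\mathcal E-m_\rho)\big),\tag{4}
$$

so the concavity follows from (G1).

Every $h\in\mathbb B$ with $h(x_i)=y_i$ for all $i$ satisfies the Pythagorean identity

$$
J_\rho(h)=J_{Z_\rho}(h-m_\rho)+S_n(\rho).\tag{5}
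$$

Indeed, the functionals $\lambda'(f)=\lambda(f-\Pi_\rho f)+\sum_iv_if(x_i)$, with $\lambda\in\mathbb B^*$ and $v\in\mathbb R^n$, exhaust $\mathbb B^*$. By the independence above,

$$
2\lambda'(h)-V_\rho(\lambda')=\big\{2\lambda(h-m_\rho)-\mathbb E[\lambda(Z_\rho)^2]\big\}+\big\{2v^\top y-v^\top R_\rho v\big\}.
$$

Taking the supremum over $(\lambda,v)$ gives (5).

**2)** We may assume that $p=P_l(Y\in C\mid y)=\mathbb P(m_l+Z_l\in C)$ is positive. Define

$$
h=\mathbb E\,[\,m_l+Z_l\mid m_l+Z_l\in C\,].
$$

This function interpolates $y$, and it belongs to $C$ because $C$ is closed and convex. For $\lambda\in\mathbb B^*$, Jensen's inequality gives

$$
e^{\lambda(h-m_l)}\le p^{-1}\,\mathbb E\big[e^{\lambda(Z_l)}\big]=p^{-1}e^{\mathbb E[\lambda(Z_l)^2]/2}.
$$

In other words, $J_{Z_l}(h-m_l)\le-2\ln p$. Using (5) twice and the monotonicity in $\rho$, we get

$$
J_{Z_\rho}(h-m_\rho)=J_\rho(h)-S_n(\rho)\le J_l(h)-S_n(\rho_u)\le-2\ln p+\Delta_n.\tag{6}
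$$

**3)** Since $h+\delta U\subset\mathcal E$, it follows from (4) and (G2) that

$$
\mathbb P_{t,\rho}(Y\in\mathcal E\mid y)\ge\mathbb P\big(\|Z_\rho-t(h-m_\rho)\|\le t\delta\big)\ge e^{-t^2J_{Z_\rho}(h-m_\rho)/2}\;\mathbb P(\|Z_\rho\|\le t\delta).
$$

We have $\mathbb E[\lambda(Z_\rho)^2]\le V_\rho(\lambda)\le V_u(\lambda)$ for all $\lambda$. By (G3), the last probability is thus at least $P_u(\|Y\|\le t\delta)$. Inserting (6) finishes the proof. $\square$

## Appendix B. Proofs for Sections 3 and 4

**Proof of Theorems 3.1 and 4.1.** Fix $0<a<b$ such that $t\in[a,b]$ for every parameter in $\Theta$.

**1) The MLE.** Put $T_n(\rho)=(S_n(\rho)-n)/\sqrt n$, so that

$$
T_n(\rho_u)\le T_n(\widehat\rho_n)\le T_n(\rho_l).
$$

By Lemmas A.1(iii) and A.2, the two outer terms converge in distribution to $\mathcal N(0,2)$ under $\mathbb Q$. Hence so does the middle term. Moreover, $\arctan T_n(\rho_l)-\arctan T_n(\rho_u)$ is non-negative and its expectation under $\mathbb Q$ tends to zero. Since both sequences are tight, this gives

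$$
\Delta_n=o_{\mathbb Q}(\sqrt n).\tag{7}
$$

Write $S=S_n(\widehat\rho_n)$. Up to a term free of $t$,

$$
\mathcal L_n(t,\widehat\rho_n)=n\ln t-St^2/2.\tag{8}
$$

The unique maximizer over $(0,\infty)$ is $\bar t=(n/S)^{1/2}$, which corresponds to $\bar\phi=\phi_0S/n$. Therefore

$$
\sqrt n\,(\bar\phi-\phi_0)=\phi_0\,T_n(\widehat\rho_n)\xrightarrow{\mathcal L\mid Y\in\mathcal E}\mathcal N(0,2\phi_0^2).\tag{9}
$$

For every $\rho$, the values of $\phi$ allowed by $\Theta$ include a fixed neighborhood of $\phi_0$. This neighborhood is $[\sigma_l^2,\sigma_u^2]$ in the variance model and, by (2), $[\sigma_l^2/\rho_l^{2\nu},\sigma_u^2/\rho_u^{2\nu}]$ in the Matérn model. Hence $(\bar t,\widehat\rho_n)$ is an allowed parameter with $\mathbb Q$-probability tending to one. This proves the statements on the MLE.

**2) The size of $A$ and $B_n$.** Take a ball $h_0+rU\subset\mathcal E$ with $r>0$, and put $C_\tau=h_0+\tau(\mathcal E-h_0)$ for $\tau>0$. For $\tau<1$, convexity gives

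$$
C_\tau+(1-\tau)rU=\tau\mathcal E+(1-\tau)(h_0+rU)\subset\mathcal E .
$$

By (G1) and (G4), the function $\tau\mapsto\ln\mathbb P_{\theta_0}(Y\in C_\tau)$ is concave and finite on $(0,\infty)$, hence continuous at $1$. Given $\varepsilon>0$, we can thus fix $\tau<1$ with $\mathbb Q(Y\notin C_\tau)\le\varepsilon$.

Let $p_n=P_l(Y\in C_\tau\mid y)$. Conditioning on $y$ shows that

$$
P_l(Y\in C_\tau,\ p_n\le\eta)\le\eta\qquad\text{for all } n\text{ and all }\eta>0.
$$

Since $\mathbb Q\ll P_l$, we can choose $\eta>0$ so that these events have $\mathbb Q$-probability at most $\varepsilon$, for all $n$. Then $\mathbb Q(p_n>\eta)\ge1-2\varepsilon$.

Apply Lemma A.3 with $C=C_\tau$ and $\delta=(1-\tau)r$, once without observations and once with $n$ observations. The probabilities $P_l(Y\in C_\tau)$ and $P_u(\|Y\|\le a\delta/2)$ are positive by (G4). Hence there is a constant $M$, depending on $\varepsilon$ but not on $n$, such that on the event $\{p_n>\eta\}$,

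$$
-A(t,\rho)\ \text{ and }\ B_n(t,\rho)\ \text{ belong to }\ [-M(1+\Delta_n),\,0]\tag{10}
$$

for all $t\in[a/2,2b]$ and all $\rho\in[\rho_l,\rho_u]$.

**3) The cMLE.** A concave function from $[a/2,2b]$ to $[-K,0]$ is $(2K/a)$-Lipschitz on $[a,b]$. Indeed, its slopes there lie between those of its chords over $[b,2b]$ and $[a/2,a]$. The two functions in (10) are concave in $t$ by Lemma A.3. So, on $\{p_n>\eta\}$, the function $(A+B_n)(\cdot,\widehat\rho_n)$ is Lipschitz on $[a,b]$ with constant $4M(1+\Delta_n)/a$.

Let $\widehat t$ correspond to the cMLE, and put $\widehat\phi=\phi_0/\widehat t^{\,2}$. The function (8) has derivative zero at $\bar t$ and second derivative at most $-S$. If $p_n>\eta$ and $(\bar t,\widehat\rho_n)$ is allowed, we thus have

$$
0\le\mathcal L_{n,c}(\widehat t,\widehat\rho_n)-\mathcal L_{n,c}(\bar t,\widehat\rho_n)\le-\frac S2(\widehat t-\bar t)^2+\frac{4M(1+\Delta_n)}a\,|\widehat t-\bar t|.
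$$

It follows that $|\widehat t-\bar t|\le8M(1+\Delta_n)/(aS)$, with $\mathbb Q$-probability at least $1-2\varepsilon-o(1)$.

Now $\varepsilon$ is arbitrary, $S/n\to1$ in $\mathbb Q$-probability, and $t\mapsto\phi_0/t^2$ is Lipschitz on $[a,b]$. Therefore

$$
\widehat\phi-\bar\phi=O_{\mathbb Q}\Big(\frac{1+\Delta_n}{n}\Big).
$$

In the variance model, $\Delta_n=0$ and this is $O_{\mathbb Q}(1/n)$. In the Matérn model, it is $o_{\mathbb Q}(n^{-1/2})$ by (7). Both theorems now follow from (9). $\square$

## Appendix C. Proof for Section 5

**Proof of Theorem 5.1.** It suffices to check Lemma A.1 with $\phi=\sigma^2/\rho^{1+2s}$. Put $\gamma=(d+1)/2+s$, so that our assumption reads $\mu\ge\gamma+3$, and let

$$
G_{\gamma,\mu}(z)={}_1F_2\Big(\gamma;\ \gamma+\frac\mu2,\ \gamma+\frac{\mu+1}2;\ -\frac{z^2}4\Big).
$$

We use two results of Bevilacqua et al. (2019).

* If $s>0$ and $\mu\ge\gamma$, then $k_\theta$ is a covariance function with spectral density $L\sigma^2\rho^dG_{\gamma,\mu}(\rho|\omega|)$, where $L>0$ does not depend on $\theta$. In particular, $G_{\gamma,\mu}\ge0$. Moreover, $G_{\gamma,\mu}(z)\asymp z^{-2\gamma}$ as $z\to\infty$ (their Section 2 and Theorem 1).
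* If $d\le3$ and $\mu>\gamma+d/2$, then parameters with the same $\phi$ give equivalent laws on $[0,1]^d$ (their Theorem 4).

The spectral density has the same order at infinity as (1) with $\nu=s+1/2>\kappa$. So the paths are $\mathcal C^\kappa$, and (i) holds by the same proof as before. The equivalence gives (iii).

For (ii), the spectral density of $P_\rho$ is $L\phi_0\rho^{2\gamma}G_{\gamma,\mu}(\rho|\omega|)$. Its monotonicity in $\rho$, which underlies Lemma 1 of Bevilacqua et al. (2019), follows by differentiating the series term by term:

$$
\frac{\partial}{\partial\rho}\big[\rho^{2\gamma}G_{\gamma,\mu}(\rho z)\big]=2\gamma\,\rho^{2\gamma-1}\,G_{\gamma+1,\mu-2}(\rho z).
$$

The right-hand side is non-negative by the first result applied to $(s+1,\mu-2)$, since $\mu-2\ge\gamma+1$. Then (3) gives (ii). $\square$
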